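# Propositional computability logic with recurrences

Claude

*Autonomous unpublished manuscript*

**Abstract**

Computability logic reads formulas as games between a machine and its environment, and calls a formula valid when every game it can stand for is won by some machine. Its first completeness theorem, due to Japaridze, axiomatizes the fragment **CL1**, with parallel and choice connectives over elementary atoms. We study whether that theorem survives the addition of *recurrences*, the exponentials of the logic.

Over elementary atoms it survives in full. One more rule gives a decidable, sound and complete system for arbitrary nestings of the parallel, branching and countable branching recurrences. Over general atoms it fails, even without choice connectives. The logic of parallel recurrence is $\Pi^1_1$-complete, and the logic of countable branching recurrence is not recursively enumerable. Hence propositional computability logic as a whole has no effective axiomatization. The logic of branching recurrence, known to be axiomatized by **CL15**, is undecidable.

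## 1 Introduction

Computability logic [3] is defined by its semantics. Formulas denote interactive problems, connectives denote operations on problems, and a valid formula is a form of problem that always has an algorithmic solution. The central technical question is which parts of this logic can be axiomatized. The first answer was Theorem 5.8 of [4]: the system **CL1** proves exactly the valid formulas built from *elementary atoms*, which stand for predicates, by means of $\neg,\wedge,\vee,\to,\sqcap,\sqcup$.

That theorem has since been extended to *general atoms*, which stand for arbitrary problems [5], to quantifiers [7], and to sequential and toggling connectives [10]. It has also been recast in cirquent calculus [15]. None of these languages has a recurrence, an operator that makes a resource reusable.

The completeness theorems that do cover recurrences restrict them. In the intuitionistic fragment [8] and in **CL12** [14] they occur only in special positions. In **CL15** [13], branching recurrence may be nested freely, but there are no choice connectives and no elementary atoms. The decidability of **CL15** has remained open, with a tentative argument in its favor offered in [20]. For the parallel and countable branching recurrences, **CL15** is sound but incomplete [21, 22], and it was not known whether their logics are recursively enumerable.

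We prove two theorems. The first extends Theorem 5.8 of [4], with all of its additional clauses, to the language with all three recurrences. The second shows that the natural next goal, the same theorem with general atoms, is unattainable. It gives the exact complexity of the logic of parallel recurrence, and it answers the question about **CL15** in the negative, so the argument of [20] cannot be completed.

Several of our tools are borrowed. Describing validity by pairings of atom occurrences goes back to Blass [1] and Japaridze [6, 13]. For parallel recurrence it is close to a theorem of Mezhirov and Vereshchagin [18], and the diagonalization we use with it follows [4]. Passing a single token along copies of a resource is familiar from linear logic [17] and from the "production" principles of [12]. Our auxiliary undecidable problems are variations on those of Robinson [19] and Harel [2]. The new ingredients are the elimination of recurrences in Lemma 5.1 and the rigidity argument of Lemma 7.2.

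## 2 Main concepts explained informally

To play $A\wedge B$ or $A\vee B$ is to play both games at once. The machine must win both in the first case and at least one in the second. In $A\sqcap B$ the environment selects the game to be played, and in $A\sqcup B$ the machine does. Negation exchanges the roles, so in $A\to B$ the machine has $A$ as a resource for solving $B$.

A recurrence $!A$ supplies infinitely many sessions of $A$. With *parallel* recurrence the sessions are independent. With *branching* recurrence the user may also duplicate a session in the middle of play.

If $A$ is built from elementary atoms by parallel and choice connectives, it has only finitely many positions. Among sufficiently many sessions, many must then be in the same position, and these can serve as duplicates of each other. This is why a long finite conjunction turns out to do the work of any recurrence.

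A general atom behaves differently. The machine knows nothing about it, and can only connect a negative occurrence with a positive one by copying moves. A strategy is thus a way of wiring copies of resources together. Consider the resource
$$(P\wedge P')\vee(Q\wedge Q').$$
It holds a bit that the machine cannot see, namely which disjunct is true. If the same formula is the goal and each of its four atoms is wired directly to some copy of the resource, then success is guaranteed only when all four wires lead to the *same* copy. Hidden values therefore let a formula check that two wires have a common origin. We use such checks to force the wiring to form an unbounded queue.

## 3 Interactive computational problems

We work in the framework of [4]. An **input** is an infinite sequence of natural numbers, and a **move** is a finite string. A **run** is a finite or infinite sequence of moves, each labeled $\top$ (machine) or $\bot$ (environment).

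A **game** specifies, for each input, which runs are **legal** and who wins each run. A run is legal iff all of its nonempty finite initial segments are, and no run containing the reserved move ♠ is legal. A run whose first illegal move is labeled $\wp$ is called **$\wp$-illegal** and is lost by $\wp$. A game is **elementary** if only the empty run is legal. Such games are identified with predicates on inputs.

The game $\neg A$ is $A$ with labels and winners interchanged. In $A_1\wedge\dots\wedge A_n$ and $A_1\vee\dots\vee A_n$, a move $i.\alpha$ is the move $\alpha$ in $A_i$. A run is legal iff it consists of such moves and is legal in every component, and $\top$ wins it iff $\top$ wins all components, respectively some component. In $A_1\sqcap\dots\sqcap A_n$ (resp. $A_1\sqcup\dots\sqcup A_n$), player $\bot$ (resp. $\top$) must make an initial move $i$, after which $A_i$ is played; that player loses if no choice is made. Finally, $A\to B$ means $\neg A\vee B$.

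An infinite bitstring is **essentially finite** if it contains finitely many 1s.

**Definition 3.1** Each of the following games consists of a family of **copies** of $A$. A run is legal iff its moves have the indicated form and it is legal in every copy. A legal run is won by $\top$ iff $\top$ wins every copy.

1. **Parallel recurrence** $!_pA$. Copies are indexed by positive integers, and $n.\alpha$ is the move $\alpha$ in copy $n$.
2. **Branching recurrence** $!_bA$. Copies are indexed by infinite bitstrings. For a finite bitstring $z$, the move $z.\alpha$ is $\alpha$ made in every copy whose index extends $z$.
3. **Countable branching recurrence** $!_cA$. This is as in clause 2, with essentially finite indices only.

We write $!$ for any of the three, and $?A$ abbreviates $\neg!\neg A$. The literature uses special symbols for these operators. Clauses 2 and 3 are the simplified definitions, proved equivalent to the original ones in [11, 21].

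A run $\Delta$ is a **$\wp$-delay** of $\Gamma$ if two conditions hold:

- each player makes the same sequence of moves in both runs;
- whenever the $n$th move of $\wp$ follows the $k$th move of the other player in $\Gamma$, it does so in $\Delta$.

A game is **static** if, for each player $\wp$ and each input, every $\wp$-delay of a $\wp$-won run is $\wp$-won.

An **HPM** is a Turing machine that can read the input and the current position and can make moves, while the environment may move at any time. An **EPM** is similar, but its environment may move only when **granted permission**, at most once per permission. An EPM is **fair** if it always grants permission infinitely often. A machine **wins** a game, or is a **solution** of it, if on every input all runs it can generate are won by $\top$. A game is **computable** if some HPM wins it.

We use the following known facts.

**Proposition 3.2**

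*a) Elementary games are static, and all of the above operations preserve the static property [3, 9, 11, 21].*

*b) A fair EPM can be effectively converted into an HPM that wins every static game won by the EPM [4, Proposition 6.1].*

*c) For static games, solutions of $A$ and $A\to B$ can be effectively converted into a solution of $B$, and a solution of $A$ into one of $!A$. The conversions do not depend on $A$ and $B$ [9]. (A solution of $!_bA$ also solves $!_cA$.)*

*d) For each theorem of exponential-free propositional affine logic, and for each of the schemes $!(P\to Q)\to(!P\to{!Q})$ and $!P\to P\wedge\dots\wedge P$, one can effectively find an HPM that wins all of its instances by static games [9, 21].*

## 4 Logic $\mathbf{CL1}^!$

**Formulas** are built from $\top$, $\bot$, **elementary atoms** $p,q,\dots$ and **general atoms** $P,Q,\dots$ by the operators of Section 3. A formula is **elementary-base** if it has no general atoms.

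An **interpretation** $^*$ sends elementary atoms to predicates and general atoms to static games, and commutes with the operators. A formula $F$ is **valid** if $F^*$ is computable for every $^*$. It is **uniformly valid** if a single HPM, called a **uniform solution**, wins every $F^*$. An occurrence is **positive** or **negative** according to whether it lies under an even or odd number of negations, with $\to$ and $?$ unabbreviated.

Let $G$ be elementary-base and recurrence-free. A **surface** occurrence in $G$ is one outside the scope of $\sqcap,\sqcup$. A **step** replaces a surface occurrence of $G_1\sqcap\dots\sqcap G_n$ or $G_1\sqcup\dots\sqcup G_n$ by one of the $G_i$. It is a **$\bot$-step** for a positive $\sqcap$ or a negative $\sqcup$, and a **$\top$-step** otherwise. We call $G$ **stable** if it becomes a classical tautology when its surface $\sqcap$-subformulas are replaced by $\top$ and its surface $\sqcup$-subformulas by $\bot$.

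Steps shorten formulas, so we can define the **weight** of $G$ recursively by
$$w(G)=1+\sum_K w(K)+\sum_L w(L).$$
Here $K$ ranges over the formulas obtainable from $G$ by one $\bot$-step, and $L$ over those obtainable by one or more $\top$-steps. We write $G^n$ for the $\wedge$-conjunction of $n$ copies of $G$.

**Definition 4.1** Logic $\mathbf{CL1}^!$ has the following three rules, for elementary-base formulas.

**(a)** Infer a recurrence-free stable $F$ from the (possibly empty) set of all formulas obtainable from $F$ by one $\bot$-step.

**(b)** Infer a recurrence-free $F$ from a formula obtainable from $F$ by one $\top$-step.

**(c)** Infer $F$ from the result of replacing in $F$ an occurrence of $!G$, where $G$ is recurrence-free, by $G^{w(G)}$.

Rules **(a)** and **(b)** are exactly the rules of **CL1**.

**Example 4.2** Since $w(p\sqcap q)=3$, the formula $!(p\sqcap q)\to p\wedge q$ has the following proof.

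1. $p\wedge q\wedge(p\sqcap q)\to p\wedge q$ (from no premises by Rule **(a)**)
2. $p\wedge(p\sqcap q)\wedge(p\sqcap q)\to p\wedge q$ (from 1 by Rule **(b)**)
3. $(p\sqcap q)^3\to p\wedge q$ (from 2 by Rule **(b)**)
4. $!(p\sqcap q)\to p\wedge q$ (from 3 by Rule **(c)**)

**Example 4.3** The number of conjuncts in Rule **(c)** has to be at least exponential in the size of $G$. Let $G=(p_1\sqcap\neg p_1)\vee\dots\vee(p_k\sqcap\neg p_k)$. In $G^n\to\bot$, the $\top$-steps turn each conjunct into a clause that excludes one truth assignment. Hence **CL1** proves $G^n\to\bot$ iff $n\ge 2^k$.

Here is our first main theorem. Its recurrence-free case is Theorem 5.8 of [4] together with Remark 8.3 there, and we use that case in the proof.

**Theorem 4.4** *An elementary-base formula $F$ is provable in $\mathbf{CL1}^!$ iff it is valid, and iff it is uniformly valid. Furthermore:*

*a) A uniform solution of $F$ can be effectively obtained from any proof of $F$.*

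*b) If $F$ is unprovable, then $F^*$ is incomputable for some $^*$ that interprets all atoms as $\Delta^0_2$ predicates depending only on the first term of the input.*

*c) $\mathbf{CL1}^!$ is decidable.*

In the recurrence-free setting, general atoms can be added without losing completeness or decidability [5]. Our second main theorem shows that this is no longer so with recurrences. For $\kappa\in\{p,b,c\}$, let $\mathcal L_\kappa$ be the set of formulas built from general atoms by $\neg,\wedge,\vee,\to$ and $!_\kappa$.

**Theorem 4.5** *With respect to many-one reductions:*

*a) The set of valid formulas of $\mathcal L_p$ is $\Pi^1_1$-complete.*

*b) The set of valid formulas of $\mathcal L_b$ is $\Sigma^0_1$-complete. Hence* **CL15** *is undecidable.*

*c) The set of valid formulas of $\mathcal L_c$ is both $\Sigma^0_1$-hard and $\Pi^0_1$-hard.*

*The same statements hold for uniform validity.*

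The upper bound in clause (b) comes from the theorem of [13] that, for $\mathcal L_b$, provability in **CL15**, validity and uniform validity coincide.

Thus no language containing $\mathcal L_p$ or $\mathcal L_c$ has a sound and complete system with a recursively enumerable set of theorems. For $\mathcal L_p$, even an arithmetical set of theorems is impossible. In contrast, propositional affine logic with exponentials is decidable [16].

We leave two questions open. One is the exact complexity of validity in $\mathcal L_c$. The other is whether $\mathcal L_b$ with $\sqcap,\sqcup$ added has a recursively enumerable set of valid formulas.

## 5 Soundness and completeness of $\mathbf{CL1}^!$

Let $G$ be elementary-base and recurrence-free. By Lemma 6.4 of [4], the legal initial moves of $\wp$ in $G^*$ correspond to the $\wp$-steps of $G$, independently of $^*$ and the input. After the move for a step from $G$ to $H$, the game continues as $H^*$. So every legal run of $G^*$ is finite and determines a formula, its **residue**. On a given input, legal runs with the same residue have the same winner.

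**Lemma 5.1** *For every elementary-base recurrence-free $G$ and each recurrence $!$, one can effectively construct a uniform solution of $G^{w(G)}\to{!G}$.*

**Proof idea.** For each position that the consequent may reach, the machine keeps a group of antecedent boards in that position. While one of these boards stays put, it justifies every copy in the consequent that is in the same position. Once all of them have moved, many have moved to the same place, and the machine follows them there.

**Proof.** We describe a fair EPM. If the environment moves illegally, the machine only grants permission from then on, and wins. So assume the environment's moves are legal. Call the conjuncts of the antecedent **boards**. On a board the environment makes $\top$-steps and the machine makes $\bot$-steps.

The machine builds a tree of nodes labeled by formulas, using the following procedure. No permission is granted while the procedure runs.

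**Procedure** CREATE$(H,J)$, where $J$ is a set of $w(H)$ boards with current residue $H$:

1. Create an **open** node $\nu$ labeled $H$.
2. Partition $J$ into sets $J_K$ of size $w(K)$ and a set of $1+\sum_Lw(L)$ boards **reserved** for $\nu$. Here $K$ and $L$ range as in the definition of $w(H)$.
3. For each $K$, bring all boards of $J_K$ to residue $K$ and call CREATE$(K,J_K)$. The node created by this call is the **$K$-child** of $\nu$.

The machine begins by calling CREATE on $G$ and all boards. It makes no moves on the boards reserved for an open node.

Suppose the environment has moved on every board reserved for an open node $\nu$, since the creation of $\nu$. The residues of these boards are among the formulas $L$. By the pigeonhole principle, some $L$ is the residue of at least $w(L)$ of them. The machine then **closes** $\nu$ and calls CREATE on this $L$ and $w(L)$ such boards. The new node is the **successor** of $\nu$. Labels get shorter along the tree, so only finitely many nodes are ever created.

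Each copy of $G$ in the consequent has a **pointer** to a node labeled by its current residue. Initially this is the root. When the environment makes a step to $K$ in the copy, the pointer moves to the $K$-child. To **advance** a copy is to repeat the following while its pointer is at a closed node: make the $\top$-steps that lead to the label of the successor, and move the pointer there.

In round $t$, the machine grants permission, updates the pointers, closes nodes where possible, and advances copies. For $!_p$ it advances the first $t$ copies. For $!_b$ and $!_c$ it advances all copies. This takes finitely many moves. Indeed, if $m$ bounds the lengths of the bitstrings used so far, then copies whose indices share their first $m$ bits have the same position and pointer, and can be advanced together. All of the machine's moves are legal.

Consider any copy in the consequent. Its pointer eventually stops at a node $\nu$, which must remain open forever. Some board reserved for $\nu$ is therefore never moved on again. That board and the copy have the same final residue. So if the machine loses the copy, then the environment loses the board, and hence the antecedent. In either case the machine wins the implication. Proposition 3.2(b) now gives the required HPM. $\square$

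**Proof of Theorem 4.4.** Call $F$ and $H$ **equivalent** if $F\to H$ and $H\to F$ are uniformly valid. By Proposition 3.2(c,d), this relation is transitive and is preserved by every operator, with effective constructions of the solutions. By Lemma 5.1 and Proposition 3.2(d), $!G$ is equivalent to $G^{w(G)}$. Hence the premise and the conclusion of Rule **(c)** are equivalent.

Every $\mathbf{CL1}^!$-proof of $F$ consists of a **CL1**-proof followed by applications of Rule **(c)**. Theorem 5.8(a) of [4] gives a uniform solution for the conclusion of the first part. The equivalences convert it into one for $F$. This proves clause (a).

Let $F^-$ be the recurrence-free formula obtained from $F$ by applying Rule **(c)** backwards, innermost recurrences first. If $F$ is unprovable, then **CL1** does not prove $F^-$. By Theorem 5.8(b) and Remark 8.3 of [4], $(F^-)^*$ is incomputable for an interpretation of the kind described in clause (b). Since $F\to F^-$ is uniformly valid, $F^*$ is incomputable too. This proves clause (b), and with it the three-way equivalence.

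Finally, $F$ is valid iff **CL1** proves $F^-$. This is decidable, because the premises of Rules **(a)** and **(b)** are shorter than their conclusions. $\square$

## 6 Preliminaries for the undecidability proof

From now on, formulas belong to one of the languages $\mathcal L_\kappa$.

The **unfolding** of $F$ is the infinitary propositional formula obtained by replacing every $!G$ with the conjunction of its copies. Its atom occurrences are called **sites**. Thus a site is an atom occurrence in $F$ together with an index for each recurrence above it.

An **address** is defined in the same way, with finite bitstrings in place of infinite ones. It **covers** the sites obtained by extending those bitstrings. For $\mathcal L_p$, addresses and sites coincide. A well-formed move in $F^*$ consists of an address and a move that is made at all sites covered by it.

For a run $\Gamma$, let $\Gamma^s$ be the run taking place at site $s$, with labels interchanged if $s$ is negative. Induction on $F$ gives two facts:

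- $\Gamma$ is legal iff its moves are well-formed and each $\Gamma^s$ is legal in $P^*$, where $P$ is the atom of $s$.
- A legal $\Gamma$ is won by $\top$ iff the unfolding is true when each $s$ is given the truth value of "$\top$ wins $\Gamma^s$ in $P^*$".

A **pairing** is a set of disjoint pairs, each consisting of a positive and a negative site with the same atom. Paired sites are said to be **linked**. An assignment of truth values to sites **respects** a pairing if linked sites get equal values. The pairing is **tautological** if every assignment respecting it makes the unfolding true. Adding links preserves this property.

**Lemma 6.1** *Every valid $F$ has a tautological pairing. If $F\in\mathcal L_p$, the pairing can be chosen recursively enumerable.*

**Proof.** List the addresses effectively and without repetition as $a_0,a_1,\dots$, and list all HPMs as $\mathcal H_0,\mathcal H_1,\dots$. Let $\Gamma_i$ be the run generated by $\mathcal H_i$ on input $\langle i,0,0,\dots\rangle$ when the environment, at each clock cycle $t$, makes the move $t$ at address $a_t$ (if there is one).

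The **content** of a run is the pair consisting of its set of $\top$-moves and its set of $\bot$-moves. We interpret atoms by games in which all ♠-free runs are legal and the winner of a legal run depends only on its content and the input. Such games are static. Under every such interpretation, $\Gamma_i$ is legal or $\top$-illegal, and which case holds does not depend on the interpretation.

Suppose $\Gamma_i$ is legal. For any two distinct sites, some address covers one but not the other, so the environment makes different sets of moves at them. Hence, for sites $s$ of a given polarity, the contents of the runs $\Gamma_i^s$ are pairwise distinct. Linking sites of opposite polarity that have the same atom and the same content therefore gives a pairing $\pi_i$.

Suppose no $\pi_i$ is tautological. For each $i$ with $\Gamma_i$ legal, choose a falsifying assignment that respects $\pi_i$. On inputs with first term $i$, let $\top$ win a legal run of $P^*$ iff its content is that of $\Gamma_i^s$ for some true site $s$ with atom $P$. For the remaining $i$, let $\bot$ win all legal runs. Then every $\mathcal H_i$ loses $\Gamma_i$, contradicting validity. So some $\pi_i$ is tautological.

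Now let $F\in\mathcal L_p$. Link sites $a_t$ and $a_{t'}$ of opposite polarity and with the same atom whenever, in $\Gamma_i$, the machine's first move at $a_t$ is $t'$ and its first move at $a_{t'}$ is $t$. This is a pairing that contains $\pi_i$. It is recursively enumerable because $\Gamma_i$ is generated effectively. $\square$

Call a pairing **effective** if it satisfies two conditions:

- all bitstring indices of linked sites are essentially finite;
- an algorithm enumerates the pairs, supplying for each linked site an address that covers it and no other linked site.

For $\mathcal L_p$, this just means recursively enumerable.

**Lemma 6.2** *A formula with an effective tautological pairing is uniformly valid.*

**Proof.** Between permissions, our EPM continues to enumerate the pairing. For each pair found so far, it repeats at each site, in order, the environment's not yet repeated moves at the other site.

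To move at a site $s$, it uses an address covering $s$ whose bitstrings are at least as long as those supplied for $s$ and all those used so far. Such a move reaches no other linked site. Moreover, every site it reaches has the same current position as $s$.

Let $(s,s')$ be a pair with atom $P$, where $s$ is positive. In any generated run $\Gamma$, the run $\Gamma^s$ is a $\top$-delay of $\Gamma^{s'}$. Indeed, suppose the environment's $n$th move at $s'$ follows the machine's $k$th move there. Then it follows the environment's $k$th move at $s$, and so does its repetition at $s$.

We check that the machine does not make the first illegal move. Suppose it does so when moving at $s$; the case of $s'$ is symmetric, using $\neg P^*$. Let $\Delta$ and $\Theta$ be the initial segments of $\Gamma^s$ and $\Gamma^{s'}$ reached just after that move. Then $\Delta$ is $\top$-illegal and $\Theta$ is legal. Append to $\Delta$ the unrepeated $\top$-moves of $\Theta$, append to $\Theta$ the unrepeated $\bot$-moves of $\Delta$, and then append $\bot$♠ to both. The first resulting run is $\top$-illegal. It is also a $\top$-delay of the second, which is $\bot$-illegal and hence $\top$-won. This is impossible, since $P^*$ is static.

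So we may assume that $\Gamma$ is legal. In the assignment induced by $\Gamma$, for each pair, the truth of $s'$ implies that of $s$, again because $P^*$ is static. Giving each $s$ the value of its partner $s'$ only turns some positive sites from true to false. The new assignment respects the pairing, so it makes the unfolding true. By monotonicity, the original assignment does too. $\square$

We next introduce the problems to be encoded. A **doubling system** is a tuple $\mathcal D=(V,I,R,M)$, where $V$ is finite, $I\subseteq V^3$, $R\subseteq V^5$ and $\emptyset\ne M\subsetneq V$. For a sequence $v=(v_2,v_3,\dots)$ of elements of $V$ and for $n\ge2$, put
$$\rho_n(v)=(v_n,\,v_{n+1},\,v_{2n},\,v_{2n+1},\,v_{2n+2}).$$
The five indices are distinct. We say that $v$ **satisfies** $\mathcal D$ if $(v_2,v_3,v_4)\in I$ and $\rho_n(v)\in R$ for all $n\geq 2$. A place $n$ is **marked** in $v$ if $v_n\in M$.

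**Lemma 6.3** *The following can be constructed effectively.*

*a) From a deterministic Turing machine, a system that is unsatisfiable iff the machine halts on the empty tape.*

*b) From a deterministic Turing machine, a system with these properties. If the machine does not halt on the empty tape, no satisfying sequence has a marked place. If it halts, some satisfying sequence has all but finitely many places marked.*

*c) From a program deciding a tree of finite sequences of numbers, a system with these properties. If the tree has no infinite branch, every satisfying sequence has finitely many marked places. Otherwise, for any countable family of infinite sets of places, some satisfying sequence has a marked place in each set.*

**Proof.** Consider nondeterministic finite automata with a queue that initially holds a fixed two-letter word. Each transition removes one letter and appends one or two.

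Such an automaton can simulate a nondeterministic Turing machine $\mathcal T$ with a one-way tape in the usual manner. The queue holds a configuration and an end marker. Each pass through the queue produces the next configuration and adds a blank cell. The automaton guesses the next letter when it needs it, and gets stuck if the guess proves wrong. It keeps the state of $\mathcal T$ in its finite control throughout each pass. Its infinite computations correspond to those of $\mathcal T$.

Add a filler letter $\#$ and pad all appended words to length two. On removing $\#$, let the automaton append $\#\#$ without changing state. The queue always contains a non-filler letter, so this inserts only finitely many transitions between consecutive original ones.

Number both the transitions performed and the letters entering the queue starting from 2. Then transition $n$ removes letter $n$ and appends letters $2n$ and $2n+1$. Let $v_n$ consist of the state before transition $n$ and letter $n$. Take $I$ to express the initial conditions and $R$ the transition relation. The satisfying sequences are then exactly the infinite computations. This proves (a), with any choice of $M$.

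For (b), let $\mathcal T$ loop forever in a special state instead of halting. Let $M$ consist of the values recording that state.

For (c), let $\mathcal T$ guess a branch one number at a time. It halts if it leaves the tree, and passes through a *signal* state after each successful extension. Some computation signals infinitely often iff the tree has an infinite branch.

Add to $v_n$ a flag, initially *idle*, with the following permitted changes from $n$ to $n+1$:

- *idle* may remain *idle*, and may become *loaded* if $v_n$ records the signal state;
- *loaded* may remain *loaded* or become *firing*;
- *firing* becomes *idle*.

Let $M$ consist of the *firing* values. Finitely many signals allow only finitely many marked places. Given infinitely many signals, we can treat the given sets one after another: wait for a signal, load, and fire at a later place belonging to the current set. $\square$

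## 7 Undecidability and nonaxiomatizability

Fix a doubling system $\mathcal D$. Below, $a,b,c,d,e$ range over $V$, $u$ over $V^3$, and $\rho$ over $V^5$. For $\rho=(a,b,c,d,e)$ and $u=(a,b,c)$, put
$$f_1(\rho)=(b,e),\quad f_2(\rho)=(c,d),\quad f_3(\rho)=(d,e),\quad f_4(\rho)=\begin{cases}1&\text{if }a\in M,\\0&\text{otherwise,}\end{cases}$$
$$g_1(u)=(a,c),\quad g_2(u)=(a,b),\quad g_3(u)=(b,c).$$
Let $U_j$ be the range of $f_j$. Thus $U_1=U_2=U_3=V^2$ and $U_4=\{0,1\}$.

We use distinct general atoms $S,T,E,X_x,C_x,Q_0,Q_1,Z^j_u$, and the **internal** atoms $A_u,B_u,Y^j_\rho,D^j_x$. We write $O^1_x$ for $X_x$, both $O^2_x$ and $O^3_x$ for $C_x$, and $O^4_x$ for $Q_x$. Large $\bigwedge$ and $\bigvee$ denote finite parallel conjunctions and disjunctions.

The following formulas, for all values of their free subscripts and superscripts, are called **gates**:
$$X_{ac}\to\bigwedge_b A_{abc}\tag{1}$$
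$$C_{ab}\to\bigwedge_c B_{abc}\tag{2}$$
$$A_u\wedge B_u\to\bigvee_{\rho\text{ extends }u}\bigl(Y^1_\rho\wedge Y^2_\rho\wedge Y^3_\rho\wedge Y^4_\rho\ [\wedge\,E]\bigr)\tag{3}$$
$$\Bigl(\bigvee_{f_j(\rho)=x}Y^j_\rho\Bigr)\to O^j_x\wedge D^j_x\qquad(1\le j\le4,\ x\in U_j)\tag{4}$$
$$\Bigl(\bigwedge_{j=1}^4\ \bigvee_{x\in U_j}D^j_x\Bigr)\to S\wedge T\tag{5}$$
In (3), the conjunct $E$ is present exactly when $\rho\notin R$.

Let $\mathit{Step}$ be the implication from $S$ to the conjunction of all gates. We call this occurrence of $S$ the **guard**. Let $\mathit{Init}$ be
$$S\ \wedge\ \bigvee_u\bigl(Z^1_u\wedge Z^2_u\wedge Z^3_u\ [\wedge\,E]\bigr)\ \wedge\ \bigwedge_{j=1}^3\bigwedge_{x\in V^2}\Bigl(\bigl(\bigvee_{g_j(u)=x}Z^j_u\bigr)\to O^j_x\Bigr),$$
where $E$ is present exactly when $u\notin I$.

We consider pairings for formulas of the form
$$\mathit{Init}\wedge{!\mathit{Step}}\to \mathit{Goal},$$
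where $\mathit{Goal}$ contains only positive occurrences of $S,T,E,Q_0$. Call the negative sites of the whole formula **sources** and the positive sites **sinks**. To construct an assignment respecting a pairing, we shall name the true sources, and declare a sink true iff it is linked to a true source.

Each $Z^j_u$ has just one source and one sink. We may and do assume that they are linked.

The **blocks** are $\mathit{Init}$ and the copies of $\mathit{Step}$. A pairing determines a finite or infinite **chain** $K_1,K_2,\dots$ of blocks. Here $K_1$ is $\mathit{Init}$, and $K_{n+1}$, if it exists, is the block whose guard is linked to the source $S$ of $K_n$. These blocks are distinct, since links are disjoint and $K_1$ has no guard. The sources $O^2_x$ of $K_n$ form **cell** $2n$, and its sources $O^3_x$ form **cell** $2n+1$.

For $n\ge2$, the block $K_n$ is **regular** if:

- each of its internal sinks is linked within $K_n$;
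- each of its sinks $X_x$ is linked into $K_{n-1}$;
- each of its sinks $C_x$ is linked into cell $n$.

We also count $K_1$ as regular.

For any sequence $v$, whether or not it satisfies $\mathcal D$, we define the **$v$-active** sources of the chain.

- In $K_1$, with $u=(v_2,v_3,v_4)$, they are $S$, the sources in the disjunct for $u$, and the three sources $O^j_{g_j(u)}$.
- In $K_n$ for $n\ge2$, with $\rho=\rho_n(v)=(a,b,c,d,e)$, they are the sources in gate (1) for $(a,c)$, gate (2) for $(a,b)$, the disjunct for $\rho$ in (3), the four gates (4) with $x=f_j(\rho)$, and gate (5).

Thus the only $v$-active $X$-source of $K_{n-1}$ has subscript $(v_n,v_{2n})$, and the only $v$-active source of cell $m$ has subscript $(v_m,v_{m+1})$. A source $E$ is $v$-active exactly where $v$ violates $I$ or $R$. The source $Q_0$ of $K_n$ is $v$-active iff $n$ is unmarked.

**Lemma 7.1** *Consider a finite or infinite initial segment of the chain consisting of regular blocks, and an assignment respecting the pairing.*

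*a) If the true sources of these blocks are exactly the $v$-active ones, then these blocks are true.*

*b) If these blocks are true, then for some $v$ all of their $v$-active sources are true.*

**Proof.** (a) This is immediate for $K_1$. In $K_n$, regularity implies that the true $X$- and $C$-sinks have subscripts $(v_n,v_{2n})$ and $(v_n,v_{n+1})$. So the gates with true antecedents are exactly those mentioned in the definition of $v$-active sources, and their consequents are true.

(b) A true disjunct in $\mathit{Init}$ gives $v_2,v_3,v_4$ and makes the active sources of $K_1$ true. Suppose $v_2,\dots,v_{2n}$ have been chosen and the active sources of $K_1,\dots,K_{n-1}$ are true. Then the guard of $K_n$ is true, and so are its sinks $X_{v_nv_{2n}}$ and $C_{v_nv_{n+1}}$. By (1) and (2), gate (3) for $u=(v_n,v_{n+1},v_{2n})$ has a true antecedent. A true disjunct in its consequent gives $v_{2n+1}$ and $v_{2n+2}$. Gates (4) and (5) then make the remaining active sources true. If the segment is finite, extend $v$ arbitrarily. $\square$

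Suppose the whole chain is regular. The **$v$-assignment** makes exactly the $v$-active sources of the chain true. It makes $\mathit{Init}\wedge{!\mathit{Step}}$ true, by Lemma 7.1(a) and because blocks outside the chain have false guards.

**Lemma 7.2** *Suppose $K_n$ is the first irregular block of the chain. Then some assignment respecting the pairing makes $\mathit{Init}\wedge{!\mathit{Step}}$ true, makes the source $S$ of $K_n$ false, and has all of its true sources in $K_1,\dots,K_n$.*

**Proof idea.** The block $K_n$ passes $S$ on only if the cell it reads begins with the value $v_n$ reported by $K_{n-1}$. A wrong cell may pass this test for some $v$, but only cell $n$ passes it for all $v$.

**Proof.** For each sequence $v$, define an assignment as follows. In $K_1,\dots,K_{n-1}$, exactly the $v$-active sources are true. Initially all other sources are false. Now repeatedly **fire** any unfired gate of $K_n$ whose antecedent is true. Firing makes all sources in the gate's consequent true, except that for (3) it does so only in the disjunct for $(u,v_{2n+1},v_{2n+2})$.

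When this finite process stops, $K_n$ is true. The earlier blocks are true by Lemma 7.1(a). If the source $S$ of $K_n$ is still false, all other blocks have false guards, and we are done. So suppose that gate (5) fires for every $v$. We show that $K_n$ is regular, which is a contradiction.

The internal sources of earlier blocks are linked within those blocks. Hence
$$\text{an internal sink of }K_n\text{ can be true only if it is linked within }K_n.\tag{6}$$

Fix $v$. By (6), the firing of (5) is preceded by that of a gate (4), and every such firing is preceded by that of a gate (3). Consider the first gate (3) to fire, say for $u=(a,b,c)$. By (6) again, the sinks $X_{ac}$ and $C_{ab}$ are already true at that moment, while all $X$- and $C$-sources of $K_n$ are false. These two sinks are therefore linked to $v$-active sources of earlier blocks.

The $X$-sources of $K_1,\dots,K_{n-2}$ and the cells $2,\dots,n-1$ are already linked to sinks of earlier blocks. So $X_{ac}$ is linked into $K_{n-1}$, and $(a,c)=(v_n,v_{2n})$. As $v$ was arbitrary, *every* $X$-sink of $K_n$ is linked into $K_{n-1}$. For the $C$-sinks we obtain the following:
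$$\begin{gathered}\text{For every }v\text{ there are }b\in V\text{ and }m\ge n\text{ such that}\\ C_{v_nb}\text{ is linked into cell }m\text{ and }(v_m,v_{m+1})=(v_n,b).\end{gathered}\tag{7}$$

Let $a\ne a'$. Apply (7) to a sequence with $v_n=a$ and $v_k=a'$ for all $k>n$. Necessarily $m=n$ and $b=a'$. Thus $C_{aa'}$ is linked into cell $n$.

Next apply (7) to a sequence with $v_n=v_{n+1}=a$ and $v_k=a'\ne a$ for all $k>n+1$. If $b\ne a$, the preceding paragraph gives $m=n$, whence $b=v_{n+1}=a$, a contradiction. So $b=a$. Then $v_m=v_{m+1}=a$, which forces $m=n$. Thus $C_{aa}$ is also linked into cell $n$.

It remains to treat the internal sinks. Given $v$, let $\rho=\rho_n(v)$ and $u=(v_n,v_{n+1},v_{2n})$. By what we have shown and by (6), the only gate (3) that can fire is the one for $u$. The only gates (4) that can fire are those with $x=f_j(\rho)$. Since (5) fires, the sinks $A_u$, $B_u$, $Y^j_\rho$ and $D^j_{f_j(\rho)}$, for $1\le j\le4$, must all be true. By (6), they are linked within $K_n$.

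As $v$ varies, $\rho$ takes every value in $V^5$, so this covers all internal sinks. Hence $K_n$ is regular. $\square$

**Proof of Theorem 4.5.** We use three formulas, each computable from $\mathcal D$:
$$\begin{aligned}
W_1&=\mathit{Init}\wedge{!\mathit{Step}}\ \to\ S\wedge{?E},\\
W_2&=\mathit{Init}\wedge{!_p\mathit{Step}}\ \to\ {!_pT}\wedge({?_pE}\vee{?_p!_pQ_0}),\\
W_3&=\mathit{Init}\wedge{!_c\mathit{Step}}\ \to\ {!_c?_cT}\wedge({?_cE}\vee{!_c?_cQ_0}).
\end{aligned}$$
In each reduction we either give an effective tautological pairing or show that no pairing is tautological. By Lemmas 6.1 and 6.2, the reduction then works for both notions of validity.

For a branching recurrence, "copy $n$" will mean the copy with index $1^n000\dots$. The bitstring $1^n0$ separates it from the other copies of this form. The **standard chain** takes copy $n$ of $\mathit{Step}$ as $K_n$ and links these blocks regularly. It also links their $E$-sources, effectively, to distinct numbered copies in $?E$.

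*$\Sigma^0_1$-hardness, for all three recurrences.* By Lemma 6.3(a), it suffices to show that $W_1$ is valid iff $\mathcal D$ is unsatisfiable.

Suppose $\mathcal D$ is unsatisfiable. By König's lemma, there is an $N\ge2$ such that every $v$ violates $I$ or has $\rho_n(v)\notin R$ for some $n\le N$. Use the standard chain up to $K_N$, and link the source $S$ of $K_N$ to the goal. This pairing is effective. By Lemma 7.1(b), whenever the antecedent is true, so are the goal's $S$ and some copy of $E$.

Suppose $v$ satisfies $\mathcal D$, and consider any pairing. If its chain has an irregular block, take the assignment of Lemma 7.2. Every true source $S$ is then linked to a guard, so the goal's $S$ is false. If the chain is regular, the $v$-assignment makes all copies of $E$ false. In both cases $W_1$ is falsified.

Together with the upper bound from [13], this proves clause (b).

For $W_2$ and $W_3$, note that
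$$\text{the chain of any tautological pairing is infinite and regular.}\tag{8}$$
Otherwise Lemma 7.2, or the $v$-assignment for any $v$, makes the antecedent true with only finitely many true sources. Then only finitely many sinks are true, and the first conjunct of the goal is false.

*Clause (a).* Every $\Pi^1_1$ set reduces to the problem of whether a decidable tree has no infinite branch. Given a tree, take $\mathcal D$ from Lemma 6.3(c).

Suppose there is no infinite branch. Use the infinite standard chain. Link its $T$-sources with the sinks of $!_pT$, and its $Q_0$-sources with the sinks of $?_p!_pQ_0$, by computable bijections. Suppose the antecedent is true, and take $v$ from Lemma 7.1(b). Then $!_pT$ is true. If $v$ does not satisfy $\mathcal D$, then $?_pE$ is true. If it does, only finitely many $Q_0$-sinks are false, so one of the infinitely many copies of $!_pQ_0$ is true. The pairing is therefore tautological.

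Suppose there is an infinite branch, and that some pairing is tautological. By (8), its chain is infinite and regular. Let $J_k$ be the set of those $n$ for which the source $Q_0$ of $K_n$ is linked into the $k$th copy of $!_pQ_0$. Choose a satisfying $v$ with a marked place in every infinite $J_k$.

Under the $v$-assignment, the antecedent is true and $?_pE$ is false. Each copy of $!_pQ_0$ is also false. If $J_k$ is infinite, the marked place gives a false sink. If $J_k$ is finite, the copy has a sink that is not linked into the chain. This contradiction completes the proof of $\Pi^1_1$-hardness.

For the upper bound, Lemmas 6.1 and 6.2 show that a formula of $\mathcal L_p$ is valid, equivalently uniformly valid, iff some program enumerates a tautological pairing for it. Being a pairing is an arithmetical condition on the program. Being tautological says that every valuation of the countably many nodes of the unfolding that obeys the truth tables and respects the pairing makes the root true. This condition is $\Pi^1_1$, and $\Pi^1_1$ is closed under number quantifiers.

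*Clause (c).* Only $\Pi^0_1$-hardness remains. Given a Turing machine, take $\mathcal D$ from Lemma 6.3(b).

Suppose the machine does not halt. Use the infinite standard chain, and list the essentially finite bitstrings effectively as $x_2,x_3,\dots$. Link the source $T$ of $K_n$ to the sink of $!_c?_cT$ with outer index $x_n$ and inner index $1^n000\dots$. Do the same for $Q_0$. The inner indices separate the linked sinks, so the pairing is effective.

Suppose the antecedent is true, and take $v$ from Lemma 7.1(b). Then $!_c?_cT$ is true. Either some $E$ is true, or $v$ satisfies $\mathcal D$ and has no marked places, in which case $!_c?_cQ_0$ is true. So the pairing is tautological.

Suppose the machine halts, and that some pairing is tautological. By (8), its chain is regular. Choose a satisfying $v$ with all but finitely many places marked. The $v$-assignment makes the antecedent true, all copies of $E$ false, and only finitely many $Q_0$-sinks true. It therefore falsifies $W_3$, a contradiction. $\square$

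**Remark 7.3** Theorem 4.4 cannot be extended to the first-order level either, even with elementary atoms only. Recall that $\sqcap x$ and $\sqcup y$ let the environment and the machine, respectively, choose a number [7]. In $W_2$, replace each general atom $P$ by $\sqcap x\sqcup y\,p(x,y)$, with a separate predicate letter $p$ for each $P$. If $W_2$ is uniformly valid, so is this instance.

If $W_2$ has no tautological pairing, repeat the proof of Lemma 6.1 with the following environment. At a positive site $a_t$ it chooses $t$ for $x$. At a negative site $a_t$ it answers the machine's choice of $x$ by choosing $t$ for $y$. Sites at which the machine fails to choose are lost by it. The other sites end in atomic sentences, and these are distinct for distinct sites of the same polarity.

Link the sites that end in the same sentence, and interpret the letters on input $\langle i,0,0,\dots\rangle$ according to a falsifying assignment. Then every $\mathcal H_i$ loses. So the elementary-base logic of $\neg,\wedge,\vee,!_p$ and the choice quantifiers is also $\Pi^1_1$-hard.
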